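\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{Completing Partial Packings of Hypergraphs\\ of Given Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $r$-uniform hypergraph $H$, let $f(n;H)$ be the number of new vertices that may be needed to extend an $H$-packing on $n$ vertices to an $H$-design. We prove that $f(n;H)=o(n)$ if and only if $H$ is $r$-partite, which is the F\"uredi--Lehel conjecture in every uniformity. We also prove that the minimum codegree forcing an $H$-decomposition is bounded in terms of $r$ and the strong chromatic number $\chi$ of $H$ alone. For $r$-partite $H$ the largest possible threshold is $1-\Theta(2^{-r})$, and for fixed $r$ it is $1-\chi^{-(r-1)+o(1)}$.
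\end{abstract}

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph, or \emph{$r$-graph}, where $r\ge2$. An \emph{$H$-packing of order $n$} is a family of edge-disjoint copies of $H$ on a set of $n$ vertices. If the copies partition the edges of an $r$-graph $G$, they form an \emph{$H$-decomposition} of $G$. An $H$-decomposition of the complete $r$-graph $K_n^r$ is an \emph{$H$-design}. We write $f(n;H)$ for the least $t$ such that every $H$-packing of order $n$ is contained in an $H$-design of order at most $n+t$.

For graphs this function has been studied for decades. The case of triangles was settled by Bryant and Horsley \cite{BH}. F\"uredi and Lehel \cite{FL} found the order of $f(n;C_4)$ and conjectured that $f(n;H)=o(n)$ for every bipartite $H$. F\"uredi, Riet and Tyomkyn \cite{FRT} proved the conjecture and expressed the order of $f(n;H)$ through the extremal number of $H$.

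For $r\ge3$ the existence theorems of Glock, K\"uhn, Lo and Osthus \cite{GKLO} and Keevash \cite{K1,K2} give $f(n;H)=O(n)$. Nenadov, Sudakov and Wagner \cite{NSW} noticed that a single pair of vertices can force linearly many new vertices, even for a very sparse packing of $K_4^3$. Our first result says exactly when a sublinear number is enough.

\begin{theorem}\label{complete}
If $H$ is an $r$-partite $r$-graph, then $f(n;H)=O(n^{1-\alpha})$ for some $\alpha=\alpha(H)>0$. For every other $r$-graph $H$ we have $f(n;H)=\Theta(n)$.
\end{theorem}

In fact the new vertices are needed only as a supply of common neighbours. A \emph{neighbour} of an $(r-1)$-set is a vertex that extends it to an edge. For $0\le i<r$ let $g_i$ be the greatest common divisor of the degrees of the $i$-sets in $H$. Call $G$ \emph{$H$-divisible} if $g_i$ divides the degree of every $i$-set in $G$, for all $i<r$. This is necessary for an $H$-decomposition.

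\begin{theorem}\label{partite}
For every $r$-partite $r$-graph $H$ there is $\alpha>0$ such that the following holds for large $n$. If $G$ is an $H$-divisible $r$-graph on $n$ vertices in which any $3\cdot2^{r-2}$ sets of size $r-1$ have at least $n^{1-\alpha}$ common neighbours, then $G$ has an $H$-decomposition.
\end{theorem}

The number $3\cdot 2^{r-2}$ does not depend on $H$, and a similar statement holds beyond the $r$-partite case. Let $\chi(H)$ be the \emph{strong chromatic number} of $H$, the fewest colours needed to colour its vertices so that no edge repeats a colour. Thus $H$ is $r$-partite when $\chi(H)=r$. Let $\delta(G)$ be the least degree of an $(r-1)$-set in $G$. The \emph{decomposition threshold} $\delta_H$ is the infimum of the $\delta$ such that every large $H$-divisible $G$ with $\delta(G)\ge\delta|V(G)|$ has an $H$-decomposition. The \emph{fractional threshold} $\delta_H^*$ is defined in the same way, with no divisibility assumption, by asking for non-negative weights on the copies of $H$ that sum to $1$ at every edge.

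Glock, K\"uhn, Lo, Montgomery and Osthus \cite{GKLMO} proved that a graph $H$ satisfies $\delta_H\le\max\{\delta_H^*,1-1/(\chi(H)+1)\}$. In particular $\delta_H\le2/3$ for bipartite $H$, with equality for $C_4$. For hypergraphs it is known that $\delta_H\le1-c_H$ \cite{GKLO}, but the constant obtained depends on the order of $H$. Stronger results exist for special families, among them linear hypertrees (see \cite{GKO}) and tight paths and long tight cycles \cite{LPS}. For cliques, Henderson and Postle \cite{HP} tied the threshold to its fractional version. We obtain such a bound for every hypergraph, in terms of the chromatic number.

\begin{theorem}\label{threshold}
Let $H$ be an $r$-graph, let $\chi=\chi(H)$, and put $d=3\cdot2^{r-2}\binom{\chi-1}{r-1}$. Then
\[\delta_H\le\max\Big\{\min\big\{\delta^*_H,\ \delta^*_{K^r_\chi}\big\},\ 1-\frac1d\Big\}.\]
\end{theorem}

This is close to the truth both in $r$ and in $\chi$. Let $\delta(r,\chi)$ be the supremum of $\delta_H$ over all $r$-graphs with $\chi(H)=\chi$.

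\begin{theorem}\label{sharp}
For every $r\ge2$,
\[1-\frac1{2^{r-1}}\le\delta(r,r)\le1-\frac1{3\cdot2^{r-2}}.\]
For fixed $r\ge3$ and $\chi\to\infty$ we have $\delta(r,\chi)=1-\chi^{-(r-1)+o(1)}$.
\end{theorem}

At $r=2$ the upper bound is the sharp value $2/3$. The proofs do not assume the existence of designs. Apart from standard inequalities, we quote only a hypergraph matching theorem and known bounds for cliques.

\section{Notation and basic Tools}\label{tools}

A $k$-graph is identified with its set of edges. We write $\deg_G(S)$ for the number of edges containing $S$, and $G(S)=\{e\setminus S:S\subset e\in G\}$ for the \emph{link} of $S$. The largest degree of a $(k-1)$-set is $\Delta(G)$. In a multigraph, $G_e$ is the multiplicity of $e$, and degrees count multiplicities.

From now on $H$ has $q$ vertices, none of them isolated, and at least two edges, the case of one edge being trivial. We fix a strong colouring $V(H)=V_1\cup\dots\cup V_\chi$ and take $d$ as in Theorem \ref{threshold}. Note that
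\begin{equation}\label{two}
2^{r-1}\binom{\chi-1}{r-1}\le d.
\end{equation}
The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. We always take $n$ large.

Besides the usual Chernoff bounds for independent sums and hypergeometric variables, we use the following standard version. If $0\le X_i\le b$ and $\sum_i\mathbb E[X_i\mid X_1,\dots,X_{i-1}]\le\mu$ always holds, then
\begin{equation}\label{chernoff}
\mathbb P\Big(\sum_i X_i\ge2\mu\Big)\le e^{-\mu/3b}.
\end{equation}
The next lemma is the counting form of a theorem of Erd\H os \cite{E}. It follows from $m$ applications of H\"older's inequality.

\begin{lemma}\label{boxes}
Let $|V|=n$ and let $\cS\subset V^m$ have at least $\rho n^m$ elements. Then at least $\rho^{s^m}n^{sm}$ arrays $(v_{i,j})_{i\le m,\,j\le s}$ have all their transversals $(v_{1,j_1},\dots,v_{m,j_m})$ in $\cS$.
\end{lemma}

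Only $O(n^{sm-1})$ arrays repeat a vertex. Finally we need a special case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}.

\begin{theorem}\label{egj}
Let $k\ge2$, $\zeta=1/(100k^2)$, and let $D$ be large. Let $\mathcal H$ be a $k$-graph with at most $\exp(D^{\zeta^2})$ edges, in which every vertex lies in at most $D$ edges and every pair in at most $D^{1/2}$. Suppose we are given at most $\exp(D^{\zeta^2})$ non-negative weight functions $\omega$ on its edges, each with total $\omega(\mathcal H)\ge D^{3/2}\max_e\omega(e)$. Then some matching $\mathcal M$ satisfies $\omega(\mathcal M)=(1\pm D^{-\zeta})\,\omega(\mathcal H)/D$ for all of them.
\end{theorem}

\section{A Primer on Signed Decompositions}\label{primer}

A \emph{$k$-vector} on a set $U$ is an integer combination of $k$-subsets of $U$. We write it as a multilinear polynomial in the vertices, so that vectors on disjoint sets can be multiplied. Links, degrees and $H$-divisibility extend linearly. A family \emph{generates} a vector if the vector is an integer combination of its members.

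A $k$-vector is \emph{null} if every set of size less than $k$ has degree $0$. The basic example is a \emph{$k$-octahedron} $O=\prod_{a=1}^k(x_a-x_a')$ on $2k$ distinct vertices. The $2^k$ sets in its support are its \emph{faces}. The only $0$-octahedron is $1$.

Let $F$ be an $r$-graph, $S=\{s_1,\dots,s_i\}\subset V(F)$, and let $O$ be an $i$-octahedron. Place $V(F)\setminus S$ outside $O$. For a face $g$, let $F_g$ be the copy of $F$ in which $s_a$ is placed at the vertex of $g$ in $\{x_a,x_a'\}$. Then
\begin{equation}\label{alt}
\sum_g O_g\,F_g=O\cdot F(S),
\end{equation}
because the terms coming from an edge that misses some $s_a$ cancel in pairs.

Octahedra generate the null vectors by a theorem of Graver and Jurkat \cite{GJ}, and Keevash \cite{K1} showed that a thin family suffices. We include a proof of the version that we need.

\begin{lemma}\label{short}
For every $k\ge0$ and finite set $U$ there is a family $\cO_k(U)$ of $k$-octahedra on $U$ that generates all null $k$-vectors on $U$, such that each $k$-set is a face of at most $C=C(k)$ members.
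\end{lemma}

\begin{proof}
Order $U$ and take all octahedra in which the positions of $x_a$ and $x_a'$ differ by less than $2k$ for each $a$. The bound on faces is clear. We prove generation by induction on $k$ and $|U|$, the case $k=0$ being trivial.

Let $J$ be null. If $|U|<2k$, then for each $k$-set $e$ inclusion--exclusion gives
\[(-1)^kJ_e=\sum_{S\subset e}(-1)^{|S|}\deg_J(S)=\sum_{e'\cap e=\emptyset}J_{e'}=0.\]
Otherwise let $x$ be the last vertex. The link $J(x)$ is null, so it equals $\sum c_OO$ with $O\in\cO_{k-1}(U-x)$. Let $x_O$ be the last vertex of $U-x$ outside $O$. Then $(x-x_O)O\in\cO_k(U)$, and $J-\sum c_O(x-x_O)O$ is a null vector on $U-x$.
\end{proof}

Part (b) of the next lemma is due to Wilson \cite{W}. A similar correction of degrees, one level at a time, appears in \cite{GKLO}.

\begin{lemma}\label{pods}
Let $|U|\ge q+2r$. For each $0\le i<r$ and $O\in\cO_i(U)$ choose a $q$-set $Y_O\subset U$ disjoint from $O$.

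{\rm(a)} There are $(r-i)$-vectors $\Lambda_O$ on $Y_O$ such that each \emph{pod} $O\Lambda_O$ is generated by copies of $H$ on $U$, and every $H$-divisible vector on $U$ is an integer combination of pods plus a null vector.

{\rm(b)} The copies of $H$ on $U$ generate all $H$-divisible vectors on $U$.
\end{lemma}

\begin{proof}
Place $H$ on $Y_O$. Choose integers $c_S$, indexed by the $i$-subsets of $V(H)$, with $\sum c_S\deg_H(S)=g_i$, and put $\Lambda_O=\sum c_SH(S)$. By \eqref{alt} the pod is generated by copies of $H$. A set that misses one of the pairs of $O$ has degree $0$ in the pod. Hence all sets of size less than $i$ have degree $0$, and the degrees of the $i$-sets form the vector $g_iO$.

Suppose that $J$ is $H$-divisible and all sets of size less than $i$ have degree $0$ in $J$. The degrees of the $i$-sets in $J$ then form a null $i$-vector divisible by $g_i$. By Lemma \ref{short} we can make these degrees vanish as well by subtracting pods. Doing this for $i=0,\dots,r-1$ proves (a). For (b), use Lemma \ref{short} again, and note that by \eqref{alt}, with $S$ an edge, every $r$-octahedron is generated by copies of $H$.
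\end{proof}

\section{Upper bound: Outline of the Proof}\label{outline}

Call an $n$-vertex $r$-graph \emph{$\alpha$-extendable} if every family of at most $d$ sets of size $r-1$ has at least $n^{1-\alpha}$ common neighbours. All our upper bounds rest on the following statement.

\begin{theorem}\label{absorb}
For every $\eps>0$ and all sufficiently small $\alpha>0$, every large $\alpha$-extendable $r$-graph $G$ has a subgraph $Z$ with $\Delta(Z)\le n^{1-2\alpha}$ and the following property. If $L\subset G-Z$, $\Delta(L)\le n^{1-\eps}$ and $L\cup Z$ is $H$-divisible, then $L\cup Z$ has an $H$-decomposition.
\end{theorem}

A vertex of $H$ may lie in far more than $d$ edges, so we cannot even embed $H$ in $G$ vertex by vertex. Instead we embed one representative of each colour class and expand the representatives by Lemma \ref{boxes}. The main difficulty is to carry out the whole absorption argument with structures that can be embedded in this way. The proof has three steps.

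\textbf{Step 1}: Absorbing a bounded graph. Section \ref{degen} describes the structures that we can embed. In Section \ref{absorber} we find among them an absorber for any given $H$-divisible graph.

\textbf{Step 2}: Absorbing all sparse graphs. In Section \ref{generating} we generate the divisible subgraphs of a sparse graph by a sparse family of bounded pieces. In Section \ref{further} we give the pieces their own absorbers and deduce Theorem \ref{absorb}.

\textbf{Step 3}: Covering almost everything. In Section \ref{decreasing} we pack $G-Z$ so that few edges remain at \emph{every} $(r-1)$-set. Section \ref{completing} puts the steps together.

Several ingredients are adapted from earlier work. Transformers and anti-edges come from \cite{BKLO,GKLO}. Theorem \ref{absorb} provides an omni-absorber in the sense of Delcourt and Postle \cite{DP}, and the scheme of Step 2 is theirs. Splitting a signed decomposition by an algebraic exchange and then cancelling pairs is Keevash's method \cite{K1,K3}. The main new points are the changes of one colour class at a time in Section \ref{absorber} and the centred boxes of Section \ref{decreasing}. The latter generalize the star packings of \cite{FRT}.

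\section{Degeneracy}\label{degen}

A \emph{template} is an ordered partition of a finite vertex set into \emph{classes}, together with a family of $r$-sets of classes, called \emph{patterns}. We require each class to be the last class of at most $d$ patterns. An $r$-set of vertices \emph{fits} the template if it has one vertex in each class of some pattern.

Let $L$ be a non-empty $r$-graph and let $R$ be the union of its edges. A \emph{gadget on $L$} is an $r$-graph $A$ such that
\begin{itemize}
\item[(G1)] no edge of $A$ lies inside $R$, and every edge of $A$ meets $R$ in a subset of an edge of $L$;
\item[(G2)] all edges of $A$ fit a template whose first classes are the singletons of $R$.
\end{itemize}
The \emph{order} of the gadget is the number of vertices of the template. When $R\subset V(G)$, an embedding of the gadget in $G$ is required to fix $R$. We do not require $L\subset G$.

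An \emph{anti-edge at} an $r$-set $e$ is an $r$-graph $N$ not containing $e$ such that $N+e$ is a copy of $H$. It is a gadget on $\{e\}$: group the vertices outside $e$ by colour and use \eqref{two}.

\begin{lemma}\label{embed}
For all $0<\beta\le1/2$ and $b$ there is $\alpha>0$ such that the following holds. Let $G$ be $\alpha$-extendable, and let $Z,L_1,\dots,L_t$ be $r$-graphs on $V(G)$ with $\Delta(Z)\le n^{1-\beta}$ and $\Delta(\sum L_i)\le n^{1-\beta}$. Let $A_i$ be a gadget on $L_i$ of order at most $b$. Then the $A_i$ have edge-disjoint embeddings in $G-Z$ whose union has $\Delta\le n^{1-\beta/2}$.
\end{lemma}

\begin{proof}
Consider a gadget with $v$ vertices and $m$ classes outside its set $R$. Choose distinct representatives for these classes in order, so that every pattern not inside $R$ becomes an edge of $G$. There are at least $n^{1-\alpha}/2$ options at each step. Apply Lemma \ref{boxes} with $s=b$ to the resulting $m$-tuples. For small $\alpha$ this gives at least $2n^{v-\beta/4}$ embeddings of the gadget in $G$.

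Embed the gadgets in turn, each uniformly at random among the embeddings that avoid $Z$ and the edges already used. Stop if the used edges ever have $\Delta>n^{1-\beta/2}$. Every edge of a gadget has a vertex outside $R$, so before we stop at most $Cn^{v-\beta/2}$ embeddings are excluded. At least $n^{v-\beta/4}$ remain.

By (G1), the conditional probability that $A_i$ uses a given $r$-set $e$ is at most $C\sum_S n^{\beta/4-r+|S|}$, where $S$ runs over the proper subsets of $e$ that lie in an edge of $L_i$. A given $S$ occurs for at most $n^{r-|S|-\beta}$ indices $i$. So these probabilities sum to at most $Cn^{-3\beta/4}$. At a given $(r-1)$-set, the conditional expectations of the increments of the degree therefore sum to at most $Cn^{1-3\beta/4}$, and each increment is at most $b$. By \eqref{chernoff}, with high probability we never stop.
\end{proof}

\section{Construction of an Absorber}\label{absorber}

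\begin{proposition}\label{private}
For every non-empty $H$-divisible $r$-graph $L$ there is a gadget $A$ on $L$ such that both $A$ and $A\cup L$ have $H$-decompositions.
\end{proposition}

We call $A$ an \emph{absorber} for $L$. There is no host graph in this section. We start from the vertex set $R$ of $L$ and create vertices, classes and patterns as we go.

A \emph{placement} is an injection $\psi$ from $V(H)$ into the current vertex set. It is \emph{safe} if its image meets $R$ in a subset of an edge of $L$. A \emph{labelled edge} is an injection whose domain is an edge of $H$. We write $\partial\psi=\sum_{f\in H}\psi|_f$, a formal sum of labelled edges.

\medskip
\emph{Construction 1. Safe placements.} Create a vertex $x'$ for each $x\in R$. Substituting $x=x'+(x-x')$ gives
\[L=\sum_S\ \prod_{x\in S}(x-x')\cdot L(S)',\]
where $S$ runs over the subsets of edges of $L$ and $L(S)'$ is the link of $S$ moved to the new vertices. By \eqref{alt}, the term of $S$ is a signed sum of copies of $L$, so it is $H$-divisible. It uses no vertex of $R\setminus S$. Apply Lemma \ref{pods}(b) to this term, on its own vertices together with $q+2r$ new ones. We obtain $L=\sum_j\pm\psi_j(H)$ with all $\psi_j$ safe.

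\medskip
\emph{Construction 2. Matching the labels.} The terms of $\sum_j\pm\partial\psi_j$ with a given image $e$ have signed count $L_e$. Pair the positive ones with the negative ones, leaving one positive term when $e\in L$. Consider a pair $\sigma-\sigma'$ with $\sigma\ne\sigma'$ and image $e=\{x_1,\dots,x_r\}$.

Create vertices $w_1,\dots,w_r$ and put $O=\prod(x_a-w_a)$. For a face $g$, let $\sigma_g$ be $\sigma$ followed by the natural bijection $e\to g$. Extend all the $\sigma_g$ to placements $\psi_g$, using the same new vertices off the domain of $\sigma$. As in \eqref{alt},
\[\sum_gO_g\,\partial\psi_g=\sum_gO_g\,\sigma_g.\]
Subtract this from our sum and add the corresponding expression for $\sigma'$. The pair $\sigma-\sigma'$ disappears, and each face $g\ne e$ acquires the term $\pm(\sigma_g-\sigma'_g)$. We call these faces \emph{bridges}. After treating all pairs we have safe placements with
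\begin{equation}\label{labelled}
\sum_j\pm\partial\psi_j=\sum_{e\in L}\tau_e+\sum_{g\text{ a bridge}}(\tau_g^+-\tau_g^-).
\end{equation}
Here each labelled edge on the right has its subscript as its image, and $\tau_g^+\ne\tau_g^-$.

Make all vertices so far into singleton classes, in order of creation, and make each bridge a pattern. A vertex is last in at most $2^{r-1}\le d$ bridges. Every later class will have a fixed \emph{colour} in $\{1,\dots,\chi\}$, and we may add vertices to it at any time.

\medskip
\emph{Construction 3. Moving into coloured classes.} Each placement $\psi$ will carry a \emph{frame}. This consists of disjoint families $\cF_1,\dots,\cF_\chi$ of classes, where the classes in $\cF_i$ cover $\psi(V_i)$ and are singletons from the first two constructions or classes of colour $i$. A set of classes is \emph{rainbow} if they belong to different families. Initially $\cF_i$ consists of the singletons of $\psi(V_i)$.

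To \emph{refresh} $\psi$ at colour $i$, create a class $Y$ of colour $i$ with a vertex $y_a$ for each $a\in V_i$. Obtain $\psi_0$ from $\psi$ by moving every $a\in V_i$ to $y_a$. Obtain $\psi_a$ in the same way, except that $a$ stays at $\psi(a)$. Since an edge has at most one vertex in $V_i$,
\[\partial\psi=\sum_{a\in V_i}\partial\psi_a-(|V_i|-1)\,\partial\psi_0 .\]
Replace $\psi$ by these placements, which are safe. The new $\cF_i$ is $\{Y\}$ for $\psi_0$, and consists of $Y$ and the class of $\psi(a)$ for $\psi_a$. Equation \eqref{labelled} remains true.

In a first round, for $i=1,\dots,\chi$ in turn, refresh all current placements at colour $i$, and declare no patterns. Now $|\cF_i|\le2$ in every frame, and this persists. Then perform a second such round. This time, on creating $Y$ at colour $i$, declare $Y$ together with any rainbow $(r-1)$-set from the families $\cF_j$, $j\ne i$, to be a pattern. This is allowed by \eqref{two}.

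Let $\psi$ be one of the final placements, and let $Y_1,\dots,Y_\chi$ be the classes created for it in the second round. Then
\begin{equation}\label{frame}
\text{every rainbow $r$-set of its frame containing some $Y_i$ is a pattern.}
\end{equation}
Indeed, if $i$ is the largest such index, then the other classes of the set were in the frame when $Y_i$ was created.

\medskip
\emph{Construction 4. Switches.} Take a prime $p\ge q$ and regard $V(H)$ as a subset of $\mathbb F_p$. Let $\Omega$ be the $r$-graph on $V(H)\times\mathbb F_p$ whose edges are the sets $\{(a,t_a):a\in f\}$ with $f\in H$. The graph of any function $u:V(H)\to\mathbb F_p$ induces a copy $H_u$ of $H$ in $\Omega$. By interpolation, the polynomials of degree less than $r$ give an $H$-decomposition of $\Omega$, and the monic polynomials of degree $r$ give another. The first contains $H_0$. For $f\in H$, the second contains the copy $H_{u_f}$ with $u_f(t)=\prod_{a\in f}(t-a)$. This copy shares with $H_0$ exactly the vertices of the edge $f\times\{0\}$.

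For each placement $\psi$ in \eqref{labelled}, counted with multiplicity, take a copy of $\Omega$ in which $(a,0)$ is $\psi(a)$. For $a\in V_i$ and $t\ne0$ let $(a,t)$ be a new vertex of $Y_i$. The \emph{switch} of $\psi$ is $\Omega-H_0$. Each of its edges contains one of its own new vertices, and fits the template by \eqref{frame}.

The switch contains the anti-edge $H_{u_f}-\psi(f)$ for each $f\in H$. We say that this anti-edge has \emph{label} $\psi|_f$ and the \emph{sign} of $\psi$. The two decompositions of $\Omega$ show that the switch has an $H$-decomposition, and that it still has one after all these anti-edges are removed.

Pair positive with negative anti-edges of the same label as far as possible. By \eqref{labelled}, what remains is one positive anti-edge at each edge of $L$, and one anti-edge of each sign at each bridge.

\medskip
\emph{Construction 5. Transformers.} Let $N^+,N^-$ be a pair with label $\sigma$, domain $f$ and image $e$. We construct a graph $E$ such that $E\cup N^+$ and $E\cup N^-$ both have $H$-decompositions.

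For this purpose give the class of $\sigma(a)$ the colour of $a$, which is consistent with any colour it already has. A \emph{$j$-cone} is a sequence $(Y_1,\dots,Y_j)$, where $Y_i$ is a class created with colour $i$, that has the following property. Any $r$ classes of different colours, taken from the $Y_i$ and the classes of $e$ and including at least one $Y_i$, form a pattern. By \eqref{frame}, the switches of $N^+$ and $N^-$ supply $\chi$-cones $Y^+$ and $Y^-$. The vertices of $N^\pm$ outside $e$ lie in the classes of $Y^\pm$, according to their colours.

We claim that, after new classes are created, the first $j$ terms of $Y^+$ and of $Y^-$ can be joined by a path of $j$-cones in which consecutive cones differ in at most one term. This is trivial for $j=0$. Let $P_0,\dots,P_t$ be such a path of $(j-1)$-cones. For $1\le k\le t$ create a class $Y^k$ of colour $j$. Declare it to form a pattern with any $r-1$ classes of different colours, other than $j$, taken from $P_{k-1}$, $P_k$ and the classes of $e$. One colour offers at most three classes and every other colour at most two, so this makes at most $3\cdot2^{r-2}\binom{\chi-1}{r-1}=d$ patterns. Now
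\[(P_0,Y_j^+),\ (P_0,Y^1),\ (P_1,Y^1),\ (P_1,Y^2),\ \dots,\ (P_t,Y^t),\ (P_t,Y_j^-)\]
is the required path.

Let $Q_0=Y^+,Q_1,\dots,Q_m=Y^-$ be a path of $\chi$-cones, where by repeating a cone we may assume $m\ge2$. Let $\phi_0$ and $\phi_m$ be the placements extending $\sigma$ that give $N^++e$ and $N^-+e$. For $0<k<m$ extend $\sigma$ to a placement $\phi_k$ using new vertices of the appropriate colours in $Q_k$. Put $N_k=\phi_k(H)-e$.

For $1\le k\le m$ take a copy of $\Omega$ in which $(a,0)$ is $\phi_{k-1}(a)$ and $(a,u_f(a))$ is $\phi_k(a)$. Its other vertices are new and go into the classes of $Q_k$ according to colour. Put $E_k=\Omega-H_0-H_{u_f}$. Then $E_k\cup N_{k-1}=\Omega-H_{u_f}$ and $E_k\cup N_k=\Omega-H_0$ both have $H$-decompositions. Hence
\[E=E_1\cup N_1\cup E_2\cup\dots\cup N_{m-1}\cup E_m\]
has the required property, provided that its parts are edge-disjoint.

They are, because $H_0$ and $H_{u_f}$ are induced in $\Omega$. Thus an edge of $E_k$ either contains a vertex created for $E_k$ or meets both $V(N_{k-1})\setminus e$ and $V(N_k)\setminus e$. As $m\ge2$, it also follows that every edge of $E$ contains a vertex created for $E$. Finally, an edge of $E_k$ has a vertex outside $e$, and has at most one vertex of the colour in which $Q_{k-1}$ and $Q_k$ differ. So it fits a pattern supplied by one of these two cones. The edges of $N_k$ fit patterns supplied by $Q_k$.

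\begin{proof}[Proof of Proposition \ref{private}]
Let $A$ be the union of all bridges, all switches and all transformers $E$. These parts are edge-disjoint, as every edge contains a vertex created for its own part that lies in no earlier part, and different switches, or different transformers, share none of their new vertices. We have checked (G2), and (G1) holds because all placements in \eqref{labelled} are safe.

To decompose $A$, remove the anti-edges from the negative switches. Combine each with its transformer or, if it is unpaired, with its bridge. To decompose $A\cup L$, remove the anti-edges from the positive switches instead. Combine each with its transformer, its bridge or its edge of $L$. In both cases every transformer and every bridge is used once, and what is left of each switch has an $H$-decomposition.
\end{proof}

\section{Construction of a sparse generating set}\label{generating}

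We first treat null vectors. Property (c) below is needed only for the induction.

\begin{lemma}\label{sparse}
For all $k\ge1$ and $0<\beta<1$ there is $\gamma>0$ such that the following holds. Let $X$ be a $k$-graph on an $n$-set $V$ with $\Delta(X)\le n^{1-\beta}$. Then there is a random family $\cO$ of $k$-octahedra on $V$, whose faces form a multigraph $F$, such that
\begin{itemize}
\item[\rm(a)] $\cO$ always generates all null vectors supported on $X$;
\item[\rm(b)] $\Delta(F)\le n^{1-\gamma}$ always;
\item[\rm(c)] $\mathbb E F_e\le CX_e+n^{-\gamma}$ for every $k$-set $e$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. Put $\beta_k=\beta$. For $j=k,\dots,1$ choose $0<\gamma_j\le\beta_j/2$ and put $\beta_{j-1}=\gamma_j/4$. When $j<k$ we require $\gamma_j$ to satisfy the lemma for $k-j$ and $\beta_j/2$. Let $\eta=\beta_0/(10k)$, and let $U\subset V$ be a uniformly random set of size $u=\lceil n^{1-\eta}\rceil$.

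We proceed in stages $j=k,\dots,1$. Stage $j$ starts with a $k$-graph $X^j$ satisfying $\Delta(X^j)\le n^{1-\beta_j}\le u^{1-\beta_j/2}$, where $X^k=X$. For each $j$-set $S\subset V\setminus U$, independently, apply the lemma on $U$ to the part of the link $X^j(S)$ inside $U$. This gives a family $\cO^S$ with face multigraph $F^S$. If $j=k$, take instead $\cO^S=\{1\}$ for $S\in X$ and $\cO^S=\emptyset$ otherwise. For every $O\in\cO^S$ choose distinct random vertices $y_x\in U$ outside $O$, one for each $x\in S$, and add the octahedron
\begin{equation}\label{lift}
O\prod_{x\in S}(x-y_x)
\end{equation}
to $\cO$. Let $F^j$ be the multigraph of faces added in this stage, and let $X^{j-1}$ be the union of $X^j$ and the support of $F^j$. After the last stage add $\cO_k(U)$ to $\cO$.

Suppose that $J$ is null and supported on edges of $X^j$ with at most $j$ vertices outside $U$. Each link $J(S)$ as above is null and lies inside $U$, so it is generated by $\cO^S$. Subtracting the corresponding octahedra \eqref{lift} leaves a null vector supported on edges of $X^{j-1}$ with at most $j-1$ vertices outside $U$. In the end we reach a null vector on $U$. This proves (a).

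Condition on everything before stage $j$, and fix a $k$-set $e$. If $e$ is a face of \eqref{lift}, it consists of $S'=e\setminus U\subset S$, a face $g$ of $O$, and $t=j-|S'|$ of the vertices $y_x$. The case $t=0$ contributes at most $CX^j_e+u^{-\gamma_j}$ to $\mathbb EF^j_e$. If $t>0$, then for each of the boundedly many choices of $g\subset e$ the contribution is at most
\[Cu^{-t}\sum_{S\supset S'}\big(X^j_{S\cup g}+u^{-\gamma_j}\big)\le C(n/u)^t\big(n^{-\beta_j}+u^{-\gamma_j}\big).\]
Therefore
\begin{equation}\label{expect}
\mathbb EF^j_e\le CX^j_e+n^{-\gamma_j/2}.
\end{equation}

For a $(k-1)$-set $T$, it follows that $\deg_{F^j}(T)$ has mean at most $2n^{1-\gamma_j/2}$. This degree is a sum of independent terms, one for each $S$. If a face of \eqref{lift} contains $T$, then $T$ contains all but at most one vertex of the corresponding face of $O$. So each term is at most $C\Delta(F^S)\le Cn^{1-\gamma_j}$, or at most $C$ when $j=k$. By \eqref{chernoff}, with high probability $\Delta(F^j)\le4n^{1-\gamma_j/2}$, and then $\Delta(X^{j-1})\le n^{1-\beta_{j-1}}$. We condition the stage on this event, which at most doubles the bound \eqref{expect}.

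The faces of $\cO_k(U)$ have $\Delta\le Cu$, and the expected multiplicity of $e$ among them is at most $C\,\mathbb P(e\subset U)\le Cn^{-\eta}$. Iterating \eqref{expect} now gives (b) and (c) with $\gamma=\eta/2$.
\end{proof}

\begin{proposition}\label{generators}
For every $0<\beta\le1/2$ there is $0<\gamma\le\beta$ such that the following holds. If $X$ is an $r$-graph on an $n$-set $V$ with $\Delta(X)\le n^{1-\beta}$, then there is a family $\cP$ of $H$-divisible vectors on $V$ that generates all $H$-divisible vectors supported on $X$. Each member has support of size at most $C$, and the sum of the supports has $\Delta\le n^{1-\gamma}$.
\end{proposition}

\begin{proof}
Take the pods of Lemma \ref{pods} on $V$, with the sets $Y_O$ chosen independently at random. Suppose that an $(r-1)$-set $T$ lies in an edge of the pod of $O\in\cO_i(V)$. One possibility is that $T$ contains a face of $O$, which happens for at most $C$ octahedra. Otherwise $T$ consists of $i-1$ vertices of a face and $r-i\ge1$ vertices of $Y_O$. This is possible for at most $Cn$ octahedra, each with probability at most $C/n$. By \eqref{chernoff} we may assume that the sum of the supports of the pods has $\Delta\le n^{1/2}$.

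Apply Lemma \ref{sparse}, with $\beta/2$, to the union of $X$ and these supports. Let $\cP$ consist of the pods and the resulting octahedra. It generates the required vectors by Lemma \ref{pods}(a), and the bound on $\Delta$ holds after decreasing $\gamma$.
\end{proof}

\section{Further absorbers}\label{further}

We now prove Theorem \ref{absorb}. We may assume $\eps\le1/2$. Let $\alpha_1\le1$ be given by Lemma \ref{embed} for $\eps$ and gadgets of order $q$, and put $\beta=\alpha_1/(d+2)$. Let $\gamma$ be given by Proposition \ref{generators} for $\beta/2$. We take $\alpha$ small in terms of $\gamma$ and $H$.

Form $X\subset G$ by keeping each edge with probability $n^{-\beta}$. By Chernoff's bound we may assume that $\Delta(X)\le n^{1-\beta/2}$ and that $X$ is $\alpha_1$-extendable. Let $\cP$ be the generating family for $X$.

The coefficients needed to generate a subgraph of $X$ may be large, so we work modulo $M=2g_0g_1\cdots g_{r-1}$. For every $r$-set $e$ the vector $Me$ is $H$-divisible, and so is $N+e$ for every anti-edge $N$ at $e$. Hence a union of $M$ edge-disjoint anti-edges at $e$ is $H$-divisible.

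For each $P\in\cP$ prepare $M-1$ \emph{bundles}. A bundle of $P$ consists, for each $e$, of $P_e\bmod M$ anti-edges at $e$, with the residue taken in $\{0,\dots,M-1\}$. Modulo $H$-divisible vectors a bundle equals $-P$, so it is $H$-divisible.

For each $r$-set $e$ list the anti-edges at $e$ from all bundles as $N_1,\dots,N_m$. Prepare sets $\cS_1,\dots,\cS_m$, each consisting of $M$ \emph{spare} anti-edges at $e$, and put $\cS_0=\emptyset$. A \emph{group} is a set of $M$ members of $\cS_{k-1}\cup\{N_k\}\cup\cS_k$, for some $k$.

The sets $e$, counted once for each anti-edge, have $\Delta\le Cn^{1-\gamma}\le n^{1-\gamma/2}$. By Lemma \ref{embed} we can embed all the anti-edges edge-disjointly in $G-X$, with $\Delta\le n^{1-\gamma/4}$. Each non-empty bundle and each group is now an $H$-divisible subgraph of $G$ of bounded size. By Proposition \ref{private} it has an absorber, of bounded order since there are finitely many isomorphism types. Every anti-edge is in a bounded number of bundles and groups. So Lemma \ref{embed}, with $\gamma/5$, embeds all these absorbers edge-disjointly, avoiding $X$ and the anti-edges.

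Let $A$ be the union of the anti-edges and the absorbers, and put $Z=X\cup A$. Then $\Delta(Z)\le2n^{1-\gamma/10}\le n^{1-2\alpha}$. Also $A$ is $H$-divisible, as it is partitioned into bundles, sets $\cS_k$ and absorbers.

Let $L$ be as in the theorem. Lemma \ref{embed}, applied in $X$, gives edge-disjoint anti-edges in $X$ at the edges of $L$. These cover $L$ by copies of $H$. The unused part $X'$ of $X$ is $H$-divisible, because $L\cup Z$ and $A$ are. It remains to decompose $X'\cup A$.

Write $X'=\sum c_PP$, and \emph{open} $c_P\bmod M$ bundles of each $P$. The number of anti-edges at $e$ in open bundles is congruent to $X'_e$ modulo $M$. We divide these anti-edges and the spare ones at $e$ into groups, running through $k=1,\dots,m$.

At step $k$ we hold fewer than $M$ unused members of $\cS_{k-1}$. Add $N_k$ if its bundle is open, and fill up to a group with members of $\cS_k$. If all of $\cS_k$ is still unused, make it a group too. We now hold fewer than $M$ members of $\cS_k$. At the end the number that we hold is congruent to $X'_e$ modulo $M$, and so equals $X'_e$. If $e\in X'$, the last anti-edge forms a copy of $H$ with $e$.

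Decompose each unopened bundle and each group just formed together with its absorber, and decompose the remaining absorbers on their own. This proves Theorem \ref{absorb}. \qed

\section{Decreasing the number of uncovered edges}\label{decreasing}

An \emph{$F$-weighting} of $G$ assigns non-negative weights to the copies of $F$ in $G$. We write $w(e)$ for the total weight of the copies containing the edge $e$. An $H$-weighting is \emph{$\eps$-good} if
\begin{itemize}
\item[(i)] $w(e)\le1$ for every edge $e$;
\item[(ii)] the copies containing any two given edges have total weight at most $n^{-1/2}$;
\item[(iii)] $\sum_{T\subset e\in G}(1-w(e))\le n^{1-\eps}$ for every $(r-1)$-set $T$.
\end{itemize}

\begin{lemma}\label{nibble}
For $0<\eps\le1/4$ there is $\eps'>0$ such that every $G$ with an $\eps$-good weighting has an $H$-packing whose uncovered graph $L$ satisfies $\Delta(L)\le n^{1-\eps'}$.
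\end{lemma}

\begin{proof}
Keep each copy of $H$ independently with probability $n^{1/4}$ times its weight, which is at most $1$ by (ii). Regard the kept copies as the edges of a hypergraph $\mathcal H$ whose vertices are the edges of $G$. With high probability its vertex degrees are at most $D=n^{1/4}+n^{1/6}$, and its pair degrees are at most $\log^2n$.

For each $(r-1)$-set $T$ with $\deg_G(T)\ge2n^{1-\eps}$, let $\omega_T$ count the edges of a copy that contain $T$. By (iii) and Chernoff's bound we may assume that
\[\omega_T(\mathcal H)\ge(1-n^{-1/4})\,n^{1/4}\big(\deg_G(T)-n^{1-\eps}\big)\ge n/2.\]
Theorem \ref{egj} gives a packing that covers at least $(1-n^{-c})(\deg_G(T)-n^{1-\eps})$ edges at each such $T$. The other sets $T$ have small degree already.
\end{proof}

We next pass from cliques to $H$. For graphs, Yuster \cite{Y} did this with a bound on the total number of uncovered edges. We need a bound at every $(r-1)$-set, and so must deal separately with the sets at which too much remains.

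\begin{lemma}\label{cliques}
There are $\alpha_0>0$ and $0<\eps\le1/4$ with the following property. Let $G$ be $\alpha_0$-extendable. Suppose that it has a $K_\chi^r$-weighting $w$ in which each clique has weight at most $n^{r-\chi+\alpha_0}$ and $1-1/n\le w(e)\le1$ for every edge. Then $G$ has an $\eps$-good $H$-weighting.
\end{lemma}

\begin{proof}
Put $\eta=1/(10rq^{2\chi})$, $\alpha_0=\eta/(2\chi+4)$ and $\kappa=n^{r-2\chi+\eta/2}$.

By a \emph{tuple} we mean a sequence $(x_1,\dots,x_\chi,y_1,\dots,y_\chi)$ of distinct vertices such that any $r$ of them with different indices form an edge. Share the weight of each clique equally among its orderings $(x_1,\dots,x_\chi)$. Then distribute it over tuples by choosing $y_1,\dots,y_\chi$ in turn, each uniformly among the valid options. By \eqref{two} there are at least $n^{1-\alpha_0}/2$ options each time. So every tuple receives \emph{mass} at most $\kappa$, and the tuples having $e$ among their $x$-coordinates have total mass $w(e)$.

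A \emph{$j$-centre} prescribes the values of $j$ of the $x$-coordinates, where $0\le j<r$. A \emph{box} with this centre has an ordered \emph{part} of $q$ vertices for each of the other $m=2\chi-j$ coordinates, such that all its $q^m$ transversals are tuples. It has $j+qm$ vertices.

\medskip
\emph{Moving the mass to boxes.} Let $\theta_j=n^{-(r-j)\eta}$. A $j$-centre is \emph{heavy} if the mass remaining on the tuples that extend it exceeds $\theta_j\kappa n^m$. In stage $j=0,\dots,r-1$ we repeat the following step as long as some $j$-centre is heavy.

At least $\theta_jn^m/2$ tuples extending the centre have remaining mass at least $\theta_j\kappa/2$. By Lemma \ref{boxes} these tuples contain at least $c\theta_j^{q^m}n^{qm}$ boxes, and each tuple is in at most $q^mn^{(q-1)m}$ of them. Put
\[\lambda=\frac{\theta_j\kappa}{2q^mn^{(q-1)m}}.\]
For each of these boxes $B$, move mass $\lambda$ from each of its tuples to $B$, and increase the value $\lambda_B$, initially $0$, by $\lambda$. No mass becomes negative.

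A step removes mass at least $c\theta_j^{q^m+1}\kappa n^m$ from its centre, so a centre is used in at most $C\theta_j^{-q^m-1}$ steps. In the end, therefore,
\begin{equation}\label{boxweight}
\lambda_B\le C\theta_j^{-q^m}\kappa n^{-(q-1)m}\le n^{1/5+r-|V(B)|}.
\end{equation}
No $(r-1)$-centre is heavy after the last stage. So the mass remaining on tuples with a given $(r-1)$-set among their $x$-coordinates is at most $Cn^{1-\eta/2}$.

For a set $T$ of at most $r$ vertices, let $s(T)$ be the mass that was moved from tuples containing $T$ to boxes whose centre is not contained in $T$. We claim that
\begin{equation}\label{stray}
s(T)\le Cn^{r-|T|-\eta/2}.
\end{equation}
For $j\ge1$, no $(j-1)$-centre is heavy when stage $j$ starts. Hence a given $(j-1)$-centre extends, in a given coordinate, to at most $n\theta_{j-1}/\theta_j=n^{1-\eta}$ centres used in that stage. A tuple counted in $s(T)$ has a coordinate of such a centre whose value is outside $T$. Choosing that value last, we see that there are at most $Cn^{2\chi-|T|-\eta}$ such tuples. Each had mass at most $\kappa$, and \eqref{stray} follows.

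\medskip
\emph{Placing $H$ in a box.} Let $B$ have a $j$-centre with index set $I$. Its \emph{main edges} consist of the centre and one vertex from each of $r-j$ different $x$-parts. Let $N$ be their number. Each main edge lies in $q^{2\chi-r}$ tuples of $B$.

Fix a $j$-subset $S$ of an edge of $H$ and map it onto the centre. This assigns the colours of $S$ to the indices in $I$. Assign the other colours to the other indices by a random bijection. Now map the remaining vertices of $H$ injectively at random. A vertex whose colour is assigned to $i$ goes to the $y_i$-part if $i\in I$, and to the $x_i$-part otherwise.

We obtain a random copy of $H$ in $G$, each of whose edges lies in a tuple of $B$. Its edges containing the centre are main edges, and by symmetry each main edge is used with probability $\deg_H(S)/N$. Distribute total weight $\lambda_Bq^{2\chi-r}N/\deg_H(S)\le C\lambda_B$ according to this random copy. Then a main edge receives exactly the mass moved to $B$ from the tuples containing it. Any other edge receives at most $C\lambda_B$, and receives nothing unless it lies in a tuple of $B$ and does not contain the centre.

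Let $w'$ be the sum of these weightings over all boxes. By \eqref{stray},
\[w'(e)\le w(e)+Cs(e)\le1+Cn^{-\eta/2}.\]
Now let $|T|=r-1$. Consider mass moved from a tuple with $T$ among its $x$-coordinates to a box whose centre is contained in $T$. It contributes equally to $w$ and to $w'$ at each of the $\chi-r+1$ edges through $T$ among those coordinates, since they are main edges. Hence
\[\sum_{e\supset T}w'(e)\ge\sum_{e\supset T}w(e)-Cs(T)-Cn^{1-\eta/2}\ge\deg_G(T)-Cn^{1-\eta/2}.\]
Two edges span at least $r+1$ vertices, so by \eqref{boxweight} the copies containing both have weight at most $Cn^{-4/5}$. Thus $w'/(1+Cn^{-\eta/2})$ is $(\eta/4)$-good.
\end{proof}

Finally, a standard averaging over small subsets spreads out a fractional decomposition.

\begin{lemma}\label{average}
Let $F$ be an $r$-graph, $\xi>0$ and $m=\lceil\log^2n\rceil$. If $\delta(G)\ge(\delta_F^*+\xi)n$, then $G$ has an $F$-weighting with $1-1/n\le w(e)\le1$ for every edge, in which the copies containing a given edge and $t$ given further vertices have total weight at most $(m/n)^t$.
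\end{lemma}

\begin{proof}
Call an $m$-set $U$ \emph{dense} if $\delta(G[U])\ge(\delta_F^*+\xi/2)m$. By the hypergeometric tail bound, a random $m$-set containing a given edge fails to be dense with probability at most $m^re^{-cm}\le1/n$. Take a fractional $F$-decomposition of $G[U]$ for each dense $U$, add these up, and divide by $\binom{n-r}{m-r}$. The last assertion holds because a random $m$-set containing an edge contains $t$ given further vertices with probability at most $(m/n)^t$.
\end{proof}

For $F=H$ this weighting is $(1/4)$-good. For $F=K_\chi^r$ it is of the kind required in Lemma \ref{cliques}.

\section{Completing the packing}\label{completing}

Take $\alpha_0,\eps$ from Lemma \ref{cliques} and $\eps'$ from Lemma \ref{nibble}. Take $\alpha\le\alpha_0/2$ satisfying Theorem \ref{absorb} for $\eps'$. Let $G$ be $H$-divisible and $\alpha$-extendable, and let $Z$ be given by that theorem. Then $G-Z$ is $\alpha_0$-extendable.

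\emph{If $G-Z$ has an $\eps$-good weighting, then $G$ has an $H$-decomposition.} Indeed, Lemma \ref{nibble} packs $G-Z$ leaving a graph $L$ with $\Delta(L)\le n^{1-\eps'}$. The graph $L\cup Z$ is $H$-divisible, so Theorem \ref{absorb} decomposes it.

\begin{proof}[Proof of Theorem \ref{partite}]
Here $\chi=r$ and $d=3\cdot2^{r-2}$. A copy of $K_r^r$ is a single edge. Give every edge of $G-Z$ weight $1$ and apply Lemma \ref{cliques}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Let $\delta$ be the stated bound, and let $\delta(G)\ge(\delta+2\xi)n$ for some $\xi>0$. As $\delta\ge1-1/d$, any $d$ sets of size $r-1$ have at least $2d\xi n$ common neighbours, so $G$ is $\alpha$-extendable. Moreover $\delta(G-Z)\ge(\delta+\xi)n$. If $\delta\ge\delta_H^*$, Lemma \ref{average} gives an $\eps$-good weighting of $G-Z$. If $\delta\ge\delta^*_{K_\chi^r}$, Lemmas \ref{average} and \ref{cliques} give one.
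\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{complete}]
If $r!g_0\cdots g_{r-1}$ divides $N-r+1$, then $g_i$ divides $\binom{N-i}{r-i}$ for all $i<r$, so $K_N^r$ is $H$-divisible. Given a packing of order $n$, take such an $N>n$ and let $G$ be $K_N^r$ with the packing removed. Then $G$ is $H$-divisible, and any $d$ sets of size $r-1$ have at least $N-n-dr$ common neighbours among the new vertices.

If $H$ is $r$-partite, Theorem \ref{partite} therefore applies for some $N=n+O(n^{1-\alpha})$. For general $H$ we have $\delta^*_{K_\chi^r}<1$ by \cite{BKLMO}. So $\delta_H<1$ by Theorem \ref{threshold}, and some $N=O(n)$ works.
\end{proof}

The upper bound on $\delta(r,r)$ in Theorem \ref{sharp} is Theorem \ref{threshold} with $\delta^*_{K_r^r}=0$. For large $\chi$ we use a theorem of Delcourt, Lesgourgues and Postle \cite{DLP}: for $r\ge3$ and $0<\xi\le1$ there is $c>0$ such that $\delta^*_{K_\chi^r}\le1-c/\chi^{r-1+\xi}$ for all $\chi>r$. Since $d=O(\chi^{r-1})$, Theorem \ref{threshold} gives $\delta(r,\chi)\le1-\chi^{-(r-1)-o(1)}$.

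\section{Lower bound}\label{lower}

We first finish the proof of Theorem \ref{complete}. Suppose that $H$ is not $r$-partite. Let $P\subset K_n^r$ be a complete $r$-partite $r$-graph with parts of size $\lfloor cn\rfloor$, where $c$ is a small constant. Then $\delta(K_n^r-P)\ge(1-c)n-r$. By Lemmas \ref{average}, \ref{cliques} and \ref{nibble}, there is an $H$-packing of $K_n^r-P$ whose uncovered graph $L$ has $o(n^r)$ edges.

Suppose that this packing can be completed with $t\le n$ new vertices. As $P$ contains no copy of $H$, each added copy uses an edge of $L$ or an edge with a new vertex. Hence $|P|\le|H|\big(|L|+t(2n)^{r-1}\big)$, and $t=\Omega(n)$.

Next we bound $\delta(r,r)$ from below. Let $H$ be the disjoint union of the complete $r$-partite $r$-graphs $K(2,\dots,2)$ and $K(3,\dots,3)$. Then $g_i=1$ for $1\le i<r$, and every edge of $H$ lies in a copy of $K(2,\dots,2)$.

Label $n$ vertices by the elements of $\mathbb F_2^{r-1}$, using each label as equally often as possible. Let $G$ consist of all $r$-sets whose labels have non-zero sum, together with one more edge $e=\{x_1,\dots,x_r\}$ whose labels are all zero. Delete fewer than $|H|$ edges other than $e$ to make $G$ $H$-divisible. Then $\delta(G)\ge(1-2^{1-r})n-C$.

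Suppose that $e$ lies in a copy of $K(2,\dots,2)$ with parts $\{x_i,y_i\}$. The $r$ labels of the $y_i$ are linearly dependent, so they sum to zero over some non-empty index set $I$. Then $\{y_i:i\in I\}\cup\{x_i:i\notin I\}$ is not an edge, a contradiction. So $e$ lies in no copy of $H$, and $\delta_H\ge1-2^{1-r}$. The same example shows that $3\cdot2^{r-2}$ cannot be replaced by $2^{r-1}-1$ in Theorem \ref{partite}.

Finally, let $H$ be the disjoint union of $K_\chi^r$ and an edge. Again $g_i=1$ for $1\le i<r$. It is known that there are arbitrarily large $K_\chi^r$-free $r$-graphs with $\delta(G)\ge(1-C_r\chi^{-(r-1)}\log\chi)n$; see \cite[Section 4]{GKO}. Deleting fewer than $|H|$ edges makes them $H$-divisible, and they contain no copy of $H$. This completes the proof of Theorem \ref{sharp}.

\section{Outlook}\label{outlook}

What is the exact value of $\delta(r,r)$? For $r=2$ our upper bound is correct, and for $r=3$ the value lies between $3/4$ and $5/6$. The only place where $2^{r-1}$ common neighbourhood conditions did not suffice was the path of cones in Construction 5. It would be interesting to know whether a failure to connect cones can be turned into a divisibility obstruction when $r\ge3$.

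For graphs, \cite{FRT} gives the order of magnitude of $f(n;H)$. Theorem \ref{complete} does not do this for $r$-partite hypergraphs, and the exponent $\alpha$ that we obtain is very small. We expect the answer to involve the links of $H$ as well as its extremal number. For instance, a $3$-graph with $C_4$-free links can have order $n^{5/2}$ edges. If it is the uncovered graph, then every copy of $K(2,2,2)$ meeting it must use an edge with two new vertices. This suggests the following.

\begin{conjecture}
$f(n;K(2,2,2))=\Theta(n^{3/4})$.
\end{conjecture}

\end{document}
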